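# How Much of the Primordial Baryon Asymmetry Escapes Erasure by Sphalerons?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Right-handed electrons shield a primordial baryon asymmetry until their Yukawa interaction comes into equilibrium, after which the asymmetry is believed to vanish exponentially. We show that thermal noise in the hypermagnetic field turns this decay into a power law, so that the fraction left at the electroweak scale is at least $4\times10^{-21}$ rather than $10^{-231}$. We also solve the erasure problem, up to a bounded factor, for $e_R$-conserving operators of any given dimension and flavor structure, and show that a non-helical hypermagnetic field stores a calculable part of the asymmetry however strong these operators are.

## 1 Introduction

Electroweak sphalerons destroy any $B+L$ asymmetry made at high temperature [1]. If a new interaction violates $B-L$ at the same time, the baryon number appears to be lost altogether, and this has been used to constrain neutrino masses and other operators [2]. Campbell, Davidson, Ellis and Olive noticed that the number of right-handed electrons $e_R$ is almost conserved and can store the asymmetry [3].

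Cline, Kainulainen and Olive (CKO) [4] made two quantitative statements about this effect. When $B-L=0$, the baryon asymmetry decays exponentially once $e_R$ equilibrates. When $B-L$ is violated by nonrenormalizable operators, these need to be out of equilibrium only below about 1 TeV. For Majorana masses, numerical integration gave a bound of 20 keV.

Both statements have since been refined. Bödeker and Schröder computed the complete leading order rate and found the equilibration temperature $T_R=85$ TeV [5]. The conversion of an $e_R$ asymmetry into $B-L$ has been developed into wash-in leptogenesis [6], and Mojahed, Schmitz and Wilken have solved the coupled flavor equations numerically for a heavy neutrino [7]. All these treatments omit the hypercharge anomaly of $e_R$ number. It is thought to matter only when the chemical potential exceeds $1.4\times10^{-3}T$ [5], where the plasma becomes unstable to the growth of helical fields [8, 9].

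Below that threshold the anomaly is indeed a negligible correction to the rate. We will show that it nevertheless determines what is left at the end. A small part of the $e_R$ asymmetry is absorbed as helicity by long-wavelength hypermagnetic modes, which return it very slowly.

The ingredients of this effect are known. The mode equations and their solution for a given seed field appear in refs. [10, 11], and a thermal seed was included in ref. [12]. Helicity fluctuations were studied as a sink of chiral charge in ref. [13]. The closest result is that of Das, Iqbal and Poovuttikul [14], who found an $|\omega|^{3/2}$ term in the equilibrium relaxation rate of axial charge. This is a long-time tail of the kind familiar from hydrodynamics [15]. To our knowledge its consequence for the baryon asymmetry has not been derived, and we will see that the cosmological initial conditions change its power.

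In section 2 we write the network of kinetic equations, and in section 3 we add the hypermagnetic modes. The combined system has a positivity property from which our bounds follow. In section 4 we treat $B-L=0$ and replace the exponential law by a power law. In section 5 we prove that operators of scale $M$ leave a fraction $e^{-M_0/M}$ of the most slowly violated charge, up to an explicit factor, until they too reach the power law. We then discuss a primordial non-helical field. Section 6 contains our conclusions.

## 2 The network of kinetic equations

We use conformal time $\tau$ and comoving densities, so that $T$ is a constant in the equations; quoted temperatures are physical. We work in the symmetric phase, down to $T_c=160$ GeV, to first order in the asymmetries. The logarithmic running of couplings is neglected.

### 2.1 Equilibrium conditions

As in refs. [4, 5, 7], we take all standard model reactions except the electron Yukawa interaction to be fast. They conserve hypercharge $Y$, the charges $X_\alpha=L_\alpha-B/3$ with $\alpha=e,\mu,\tau$, and the $e_R$ number $R$. Let $\mu_Y$, $\mu_\alpha$ and $\mu$ be the conjugate potentials.

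A species with chemical potential $\mu_i$ has asymmetry $g_i\mu_iT^2/6$, where $g_i$ counts each Weyl field once and each complex scalar twice. Summing over species with weight $g_i$ gives

$$\begin{aligned}&\sum Y^2=11,&&\sum YX_\alpha=-\tfrac83,&&\sum YR=-1,&&\sum YB=2,\\&\sum X_\alpha X_\beta=3\delta_{\alpha\beta}+\tfrac49,&&\sum X_\alpha R=\delta_{\alpha e},&&\sum R^2=1,&&\sum X_\alpha B=-\tfrac43 .\end{aligned}$$

Hypercharge neutrality eliminates $\mu_Y$. With repeated flavor indices summed,

$$X_\alpha=\chi_{\alpha\beta}\mu_\beta+\chi_\alpha\mu,\qquad R=\chi_\alpha\mu_\alpha+\chi_R\mu, \tag{1}$$

$$\chi_{\alpha\beta}=\frac{T^2}{6}\Big(3\delta_{\alpha\beta}-\frac{20}{99}\Big),\qquad \chi_\alpha=\frac{T^2}{6}\Big(\delta_{\alpha e}-\frac{8}{33}\Big),\qquad \chi_R=\frac{T^2}{6}\,\frac{10}{11}. \tag{2}$$

The baryon density is

$$B=\frac{T^2}{6}\Big(\frac{2}{11}\mu-\frac{28}{33}\sum_\alpha\mu_\alpha\Big)=\frac{28}{79}(B-L)+\frac{11}{237}T^2\mu, \tag{3}$$

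and the susceptibility of $R$ at fixed $X_\alpha$ is

$$\chi_0=\chi_R-\chi_\alpha(\chi^{-1})_{\alpha\beta}\chi_\beta=\frac{481}{4266}T^2. \tag{4}$$

These relations agree with refs. [4, 5, 7].

### 2.2 The evolution equations

Like CKO, we consider new interactions that conserve $e_R$ number. The slow charges then obey

$$\dot X_\alpha=-W_{\alpha\beta}\mu_\beta,\qquad \dot R=-\Gamma\mu-c\,\dot h,\qquad c=\frac{\alpha'}{2\pi}. \tag{5}$$

Here $\Gamma$ is the Yukawa rate coefficient, $\alpha'=g'^2/4\pi$, and $h=\langle\mathbf A_Y\cdot\mathbf B_Y\rangle$ is the hypermagnetic helicity density. By detailed balance, each new reaction adds a positive multiple of $\Delta X_\alpha\Delta X_\beta$ to $W$, so $W$ is symmetric and nonnegative.

We assume that $W=w(\tau)W_0$ with $W_0$ constant. This holds for any set of operators of the same dimension, whatever their flavor structure. Choose flavor vectors $u_j$ with

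$$u_i\cdot\chi u_j=\delta_{ij},\qquad u_i\cdot W_0u_j=d_j\delta_{ij},$$

and define $\beta_j=u_j^\alpha\chi_\alpha$ and $z_j=u_j\cdot X/\beta_j$. Eq. (1) then gives

$$\mu_\alpha=\sum_j\beta_j(z_j-\mu)u_j^\alpha,\qquad R=\chi_0\mu+\sum_j\beta_j^2z_j .$$

Modes with $\beta_j=0$ decouple and modes with $d_j=0$ are constant, so we omit both from the evolution.

The standard model relaxation rate is $\gamma=\Gamma/\chi_0\simeq1.2\times10^{-13}T$ [5]. We use the time variable $x=\gamma\tau=T_R/T_{\rm phys}$, which reaches $x_c\simeq531$ at $T_c$. With $f_j=\beta_j^2/\chi_0$, $\kappa_j=wd_j/\gamma$ and $\eta=ch/\chi_0$, eq. (5) becomes

$$z_j'=-\kappa_j(z_j-\mu),\qquad \mu'=-\mu+\sum_jf_j\kappa_j(z_j-\mu)-\eta'. \tag{6}$$

Each flavor mode is thus a reservoir that exchanges $e_R$ number with $\mu$ alone, as in multirate transport models [16].

Nonrenormalizable operators are in equilibrium at early times, so the initial condition is

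$$z_j(0)=\mu(0)=\mu_p, \tag{7}$$

and we take $\mu_p>0$. If all three $X_\alpha$ are violated, the primordial $e_R$ density is $R_p=\chi_R\mu_p$.

## 3 The exchange of charge with the hypermagnetic field

### 3.1 The memory kernel

At wavenumbers below the inverse mean free path $\Lambda\sim10^{-3}T$, the field obeys

$$\nabla\times\mathbf B_Y=\sigma\mathbf E_Y+2c\mu\,\mathbf B_Y+\boldsymbol\zeta . \tag{8}$$

Here $\sigma$ is the conductivity and $\boldsymbol\zeta$ is Johnson noise, white with strength $2\sigma T$. Only $\mu$ enters the chiral magnetic current, because $X_\alpha$ and $Y$ have no hypercharge anomaly. Together with Faraday's law, eq. (8) gives for the spectra of the two circular polarizations

$$\dot P_\pm=-\frac2\sigma\,(k^2\mp2c\mu k)P_\pm+\frac{2k^2}{\sigma}T . \tag{9}$$

The energy density is $\int_k(P_++P_-)/2$ and the helicity is $h=\int_k(P_+-P_-)/k$, where $\int_k=\int_{k<\Lambda}d^3k/(2\pi)^3$.

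The modes that matter at $T_c$ have $k\sim10^{-7}T$. They have had no time to thermalize at $T_R$, so we may not assume that $P_\pm=T$. We allow an arbitrary non-helical initial spectrum $P_0(k)\ge0$, including $P_0=0$. Writing $\omega_k=2k^2/\sigma\gamma$, the solution at $\mu=0$ is

$$P=T(1-e^{-\omega_kx})+P_0e^{-\omega_kx}.$$

To first order in $\mu$, the helicity $(P_+-P_-)/k$ of a mode is sourced at the rate $8c\mu P/\sigma$ and decays at the rate $2k^2/\sigma$. Integrating over time and wavenumber, we find

$$\eta(x)=\int_0^xdy\,\big[G(x-y)-G(x)+G_B(x)\big]\,\mu(y), \tag{10}$$

where

$$G(x)=\frac{T}{\rho_*}\int_ke^{-\omega_kx},\qquad G_B(x)=\frac1{\rho_*}\int_kP_0\,e^{-\omega_kx},\qquad\rho_*=\frac{\sigma\Gamma}{8c^2}. \tag{11}$$

The function $G_B$ is the energy density of the primordial field in units of $\rho_*$.

The cutoff affects $G$ only through terms of order $e^{-\omega_\Lambda x}$, with $\omega_\Lambda\simeq3\times10^5$. Apart from these,

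$$G(x)=\epsilon\,x^{-3/2},\qquad\epsilon=\frac{T}{\rho_*}\Big(\frac{\sigma\gamma}{8\pi}\Big)^{3/2}. \tag{12}$$

For $\alpha'=0.0105$ and $\sigma=50T$ [17],

$$\rho_*=3.0\times10^{-8}T^4,\qquad\epsilon=3.9\times10^{-12},\qquad G(0)=6\times10^{-4}.$$

### 3.2 Positivity

Substituting eq. (10) into eq. (6) gives

$$\mu'=-(1+\ell)\mu+\sum_jf_j\kappa_j(z_j-\mu)+\int_0^xdy\,K(x,y)\,\mu(y), \tag{13}$$

with

$$\ell=G(0)-G(x)+G_B(x),\qquad K(x,y)=\int_{x-y}^xG''(t)\,dt+|G_B'(x)|. \tag{14}$$

Both $G$ and $G_B$ are sums of decaying exponentials with positive weights. Hence $G''$ and $|G_B'|$ are nonnegative and nonincreasing, and

$$1\le1+\ell\le a\equiv1+G(0)+G_B(0),\qquad K(x,y)\ge y\,G''(x)+|G_B'(x)|. \tag{15}$$

All couplings between different variables, or different times, are therefore nonnegative, and the standard comparison principle for cooperative systems [18] applies. Suppose that continuous, piecewise smooth trial functions start at or below the solution and satisfy the equations with "$=$" replaced by "$\le$". Then they remain below it.

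To see this, note that the difference obeys the same linear equations with nonnegative sources and initial data. Removing the diagonal terms by integrating factors gives a Volterra equation, and every term of its convergent iteration is nonnegative. The same argument applies with the inequalities reversed. Where $\kappa_j$ diverges at $x=0$ we cap it and then remove the cap; our bounds are uniform in this limit.

### 3.3 Accuracy

Three effects have been left out of eq. (13).

First, a mode is really amplified by the factor $\exp(\pm4ck\int\mu\,d\tau/\sigma)$, which we linearized. For $k\sim10^{-7}T$ the exponent is about 0.2 even at the instability threshold, and the relative correction to $h$ is quadratic in it.

Second, we ignored fluid motion. For thermal fields its effect is controlled by $\sigma Tk/\eta_v$, where $\eta_v\sim10^3T^3$ is the shear viscosity [17]. This is below $10^{-4}$ for all $k<\Lambda$. For primordial fields we state the corresponding condition in section 5.4.

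Third, the field induces spatial variations of $\mu$. These affect the mean asymmetry only at fourth order in the field.

## 4 The case of conserved $B-L$

We now set $W=0$ and $B-L=0$. By eq. (3), $B/B_p=\mu/\mu_p$, where $B_p$ is the initial baryon density. Without the anomaly, $B=B_pe^{-x}$, which is the law found by CKO.

To bound the full solution from below, fix a final time $x_f$ and define

$$F=\frac{G''(x_f)}{a^3}+\frac{|G_B'(x_f)|}{a^2},\qquad\phi=F\Big[1-F-F\ln\frac1F\Big], \tag{16}$$

assuming $F<1$. In practice $F$ is tiny and $\phi=F$ to high accuracy. Take as trial function

$$\underline\mu(x)=\mu_p\max\big(e^{-ax},\phi\big). \tag{17}$$

Up to the time $x_1$ at which $e^{-ax_1}=\phi$, the required inequality holds because $1+\ell\le a$ and $K\ge0$. For $x_1<x\le x_f$ the trial function is constant, and it suffices to show that $\int K\underline\mu\,dy\ge a\phi\mu_p$. By eq. (15),

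$$\int_0^xK\underline\mu\,dy\;\ge\;\mu_p\int_0^{x_1}\big[yG''(x_f)+|G_B'(x_f)|\big]e^{-ay}dy\;\ge\;a\mu_pF\Big[1-\phi-\phi\ln\frac1\phi\Big].$$

The function $t+t\ln(1/t)$ increases on $(0,1)$, and $\phi\le F$. The last expression is therefore at least $a\phi\mu_p$, as required. We conclude that

$$\frac{B(x)}{B_p}\;\ge\;\phi(x),\qquad\phi(x)\simeq\frac{15\,\epsilon}{4a^3}\,x^{-7/2}+\frac{|G_B'(x)|}{a^2}. \tag{18}$$

This is the main result of the present section. The first term needs no primordial field and is present in the standard model as it stands.

The power $7/2$ cannot be improved. Take $P_0=0$ and try

$$\bar\mu=\mu_p\big[e^{-x/2}+C\epsilon\,(x+8)^{-7/2}\big]. \tag{19}$$

Since $\bar\mu'+\bar\mu\ge\bar\mu/2$, this is an upper bound provided that $\int K\bar\mu\,dy\le\bar\mu/2$. Eq. (14) gives

$$\int_0^xK\,dy\le G(0),\qquad K\le4\epsilon y(x-y)^{-7/2}.$$

We apply these estimates to the two terms in brackets. Below, $C_1$ and $C_2$ are pure numbers.

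- For the exponential term, the region $x-y<1$ contributes at most $\sqrt e\,G(0)e^{-x/2}$. The rest contributes at most $C_1\epsilon(x+8)^{-7/2}$.
- For the power term, the region $y>x/2$ contributes at most $2^{7/2}G(0)$ times the term itself, as does the whole range if $x<1$. The rest contributes at most $C_2\epsilon$ times the term, with $C_2<2000$.

Because $G(0)$ and $\epsilon$ are small, the choice $C=4C_1$ satisfies the condition.

The coefficient in eq. (18) is also accurate. To first order in $\epsilon$ we may put $\mu=\mu_pe^{-y}$ under the integral in eq. (13). At late times the integral is then $\mu_p(G''-G'''+\dots)$, and solving for $\mu$ gives

$$\frac{B}{B_p}=\frac{15\epsilon}{4}\,x^{-7/2}\Big(1+\frac7x+\dots\Big). \tag{20}$$

At $x_c$ this exceeds the lower bound by less than 2%. If the field were thermal from the beginning, we would have $G_B=G$, and eq. (18) would give the larger remainder $\frac32\epsilon x^{-5/2}$.

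| Temperature | $e^{-x}$ | $\phi$ for $P_0=0$ | $\phi$ for $P_0=T$ |
|---|---|---|---|
| 2 TeV | $3\times10^{-19}$ | $3\times10^{-17}$ | $5\times10^{-16}$ |
| 1 TeV | $10^{-37}$ | $3\times10^{-18}$ | $9\times10^{-17}$ |
| 160 GeV | $10^{-231}$ | $4\times10^{-21}$ | $9\times10^{-19}$ |

*Table 1: The surviving fraction according to the exponential law, and the lower bound (18).*

Table 1 shows that the exponential law already fails near 2 TeV, and that at $T_c$ it is too small by 210 orders of magnitude. The thermal remainder is still far below the observed asymmetry. For $\mu_p=1.4\times10^{-3}T$ it corresponds to $B/s\sim6\times10^{-27}$, where $s$ is the entropy density. If the individual $X_\alpha$ are nonzero, lepton mass effects add a separate and usually much larger term [19].

## 5 Operators that violate $B-L$

### 5.1 The survival law

For operators of dimension $4+n$ with $n\ge1$ and mass scale $M$, the rates are

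$$\kappa_j=\frac{d_j}{d_1}\,\kappa,\qquad\kappa=\Big(\frac{x_*}{x}\Big)^{2n},\qquad x_*\propto\frac1M . \tag{21}$$

Modes with equal $d_j$ have equal $z_j$ and can be merged, so we take $d_1<d_2<\dots$. We first omit $\eta$, and restore it at the end of this subsection.

The rate matrix in eq. (6) is symmetric with respect to the norm $N^2=\mu^2+\sum f_jz_j^2$. It has an eigenvector $(\mu,z_j)=(1,v_j)$ with eigenvalue $\lambda$, where

$$v_j=\frac{\kappa_j}{\kappa_j-\lambda},\qquad\lambda\Big(1+\sum_jf_jv_j\Big)=1,\qquad0<\lambda<\kappa. \tag{22}$$

This eigenvector is positive, so $\lambda$ is the smallest eigenvalue. With $S(x)=\int_0^x\lambda\,dy$, it follows that

$$N(x)\le N(0)\,e^{-S}. \tag{23}$$

For the opposite bound, let $r=\lambda/\kappa$. Then $v_j=d_j/(d_j-d_1r)$, and eq. (22) reads $r(1+\sum f_jv_j)=1/\kappa$. The left side increases with $r$, so $r$ increases with time. Consequently the ratios

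$$\frac1{v_1}=1-r,\qquad\frac{v_j}{v_1}=\frac{d_j(1-r)}{d_j-d_1r}$$

are nonincreasing and at most one.

The trial vector $\mu_pe^{-S}(1,v_j)/v_1$ therefore starts at or below the initial data (7). Its derivative is at most $-\lambda$ times itself, so by section 3.2 it stays below the solution. Combining its $z_1$ component with eq. (23), we obtain

$$e^{-S}\;\le\;\frac{z_1}{\mu_p}\;\le\;\Big(\frac{1+\sum_jf_j}{f_1}\Big)^{1/2}e^{-S}. \tag{24}$$

This holds at all times and for every strength of the operators. No adiabatic approximation has been made.

If the operators decouple well before $T_c$, we may let $x\to\infty$. Since $\lambda$ depends on time only through $x/x_*$,

$$S(\infty)=\xi\,x_*\equiv\frac{M_0}{M}, \tag{25}$$

where $\xi$ depends only on $n$, $f_j$ and $d_j/d_1$. The exponent is linear in $1/M$ for every dimension, although the rate is proportional to $M^{-2n}$. The limit on the scale is therefore inversely proportional to the allowed number of $e$-folds. The decoupling criterion of CKO gives the power $-1+1/2n$ instead of $-1$.

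It remains to pass from $z_1$ to $B$. Suppose that all three $X_\alpha$ are violated. Then

$$B-L=-\sum_j b_jz_j,\qquad b_j=\beta_j\sum_\alpha(\chi u_j)_\alpha .$$

Using the Cauchy–Schwarz inequality and $\sum_{\alpha\beta}\chi_{\alpha\beta}=79T^2/66$, we find

$$(B-L)^2\le\frac{79T^2}{66}\chi_0N^2\le7.9\,R_p^2e^{-2S}.$$

After $\mu$ has relaxed, eq. (3) then gives, for every flavor structure,

$$|B|\le R_p\,e^{-M_0/M}. \tag{26}$$

The exponent is sharp unless $b_1=0$. To show this, multiply all variables by $e^S/\mu_p$ and denote the results by hats. By eq. (23) they are bounded uniformly in $x_*$.

Let $x_2=x_*^{1+1/4n}$. As $x_*\to\infty$, we have $\kappa(x_2/2)\to0$ and $\int_{x_2}^\infty\kappa\,dx\to\infty$. For $x>x_2/2$, eq. (6) gives $\hat\mu'\le-\hat\mu/2+O(\kappa)$, so $\hat\mu=o(1)$ beyond $x_2$. For $j>1$, the inequality $\lambda<\kappa$ gives

$$\hat z_j'\le-\kappa_j\big[(1-d_1/d_j)\hat z_j-\hat\mu\big],$$

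and hence $\hat z_j(\infty)=o(1)$. Since $\hat z_1\ge1$, we conclude that $B-L=-b_1z_1(1+o(1))$.

When there is a single reservoir, $\xi$ can be found in closed form. This includes the case where the other modes are so fast that $z_j=\mu$; one then adds their $\beta_j^2$ to $\chi_0$ and rescales $\gamma$ accordingly. Eq. (22) gives

$$\kappa=\frac{\lambda(1-\lambda)}{1-(1+f)\lambda}.$$

We write $\int\lambda\,dx=\int x\,d\lambda$ and substitute $t=(1+f)\lambda$. The result is Euler's integral,

$$\xi=(1+f)^{p-1}\,\frac{\pi p}{\sin\pi p}\;{}_2F_1\Big(p,1-p;2;\frac1{1+f}\Big),\qquad p=\frac1{2n}. \tag{27}$$

We now restore the anomaly. The lower bound in eq. (24) remains true with $S$ replaced by $aS$. Indeed, we may drop $K$ and raise the Yukawa rate by the factor $a$, which raises $\lambda$ by at most that factor. The thermal terms are too small to affect the upper bounds in the range $S\lesssim20$ needed below.

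For stronger operators the exponential fails again. The function (17) is nonincreasing, so the choice $\underline z_j=\underline\mu$ satisfies $\underline z_j'\le0=-\kappa_j(\underline z_j-\underline\mu)$. The exchange terms in eq. (13) vanish for this choice, and the argument of section 4 goes through unchanged. Therefore

$$\mu(x)\ge\mu_p\,\phi(x),\qquad z_j(x)\ge\mu_p\,\phi(x) \tag{28}$$

for arbitrary rates $\kappa_j(x)\ge0$.

If all the $X_\alpha$ are in equilibrium down to $T_c$, then $B=T^2\mu/33$, and at least $4\times10^{-21}$ of the initial baryon number is still present there. If instead the operators decouple at a time $x_D$ defined by $x_D\kappa(x_D)=1$, the inequality $z_1'\ge-\kappa z_1$ gives

$$z_1(\infty)\ge\mu_p\,\phi(x_D)\,e^{-1/(2n-1)} .$$

This falls only as $M^{7n/(2n-1)}$ at small $M$. In intermediate situations the terms of eq. (3) can cancel, so the general statement (28) concerns $\mu$ and $z_j$ rather than $B$.

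### 5.2 Neutrino masses

The example integrated numerically by CKO provides a check. They take muon and tau number to be strongly violated, so that $\mu_\mu=\mu_\tau=0$. In our notation, with $T$ physical, their rate is

$$W_{ee}=\frac{6T^5\langle m\rangle^2}{\pi^5v^4},\qquad\langle m\rangle^2=\tfrac53|m_{ee}|^2+|m_{e\mu}|^2+|m_{e\tau}|^2,$$

where $v=246$ GeV.

There is one reservoir, $z=X_e/\chi_e$, with rate $W_{ee}/\chi_{ee}$. The susceptibility $\chi_0$ is replaced by $\chi_R-\chi_e^2/\chi_{ee}=\frac{195}{277}\frac{T^2}{6}$, and $f=125/429$. Eq. (27) with $n=1$ gives $\xi=1.587$. The final baryon density is $B=-\frac{70}{277}R_pz/\mu_p$, so eq. (24) becomes

$$0.253\,e^{-S}\le\frac{|B|}{R_p}\le0.532\,e^{-S},\qquad S=1.30\,\frac{\langle m\rangle}{\rm keV}\Big(\frac{\gamma}{1.2\times10^{-13}T}\Big)^{1/2}. \tag{29}$$

CKO used $\gamma\simeq6.2\times10^{-14}T$, $R_p/s=10^{-2}$ and a final $B/s=4\times10^{-11}$. With these inputs eq. (29) places the critical mass between 19.2 and 20.0 keV, in agreement with their 20 keV.

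With the present rate, the threshold value $R_p/s=4.5\times10^{-6}$, and the observed $B/s=8.7\times10^{-11}$, it lies between 7.3 and 7.9 keV. The actual neutrino masses are of course far smaller.

### 5.3 Baryon number violating operators

The dimension nine operators responsible for neutron–antineutron oscillations change all the $X_\alpha$ equally. There is again one reservoir, with $u\propto(1,1,1)$, $f=81/5291$ and $B-L=-T^2z/22$. For $n=5$, eq. (27) gives $\xi=1.09$.

Let $T_D$ be the temperature at which the relaxation rate $\gamma\kappa$ equals the expansion rate. Then

$$e^{-S}\le\frac{869\,|B|}{14\,T^2\mu_p}\le8.2\,e^{-S},\qquad S=1.09\Big(\frac{T_R}{T_D}\Big)^{9/10}. \tag{30}$$

For $\mu_p$ at the instability threshold, the observed asymmetry survives if $T_D>8.6$ TeV. It cannot survive in this way if $T_D<6.7$ TeV. In terms of the rate of the operator, this fixes the critical value of $M$ to within 25%.

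### 5.4 A non-helical primordial field

Finally we consider a primordial field much stronger than the thermal one, so that $G$ can be dropped. Eq. (10) then says that $ch=G_B\,\Gamma\int\mu\,d\tau$. On the other hand, integrating eq. (5) gives $\Gamma\int\mu\,d\tau=R_p-R-ch$. Eliminating the integral,

$$c\,h=\frac{\rho_B}{\rho_*+\rho_B}\,(R_p-R), \tag{31}$$

where $\rho_B=\rho_*G_B$ is the energy density of the field at the time considered.

This sum rule involves neither the shape of the spectrum nor the matrix $W$. It holds even for mixtures of operators of different dimensions. When the plasma asymmetries are erased, $R\to0$, and the field is left holding a definite fraction of the primordial charge. It is the linear counterpart of the storage by the chiral instability proposed in ref. [9].

Eq. (31) is under control if $\rho_B\ll\rho_*$ and the field does not stir the plasma. The second condition holds when the coherence length is much larger than $v_A\tau$, with $v_A$ the Alfvén speed.

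For example, $\rho_B=10^{-11}T^4$ gives $v_A\simeq7\times10^{-7}$. Coherence lengths much larger than $10^{-6}$ of the horizon at $T_c$ are then allowed, and such a field suffers negligible Ohmic decay. It delivers a fraction $3\times10^{-4}$ of $R_p$ to the electroweak crossover, or up to $ch/s\simeq1.5\times10^{-9}$.

Refs. [20] estimate that the crossover converts about 5% of $ch$ into baryon number. With that efficiency, this example would give roughly the observed asymmetry even when the conditions of sections 5.2 and 5.3 are violated, provided that nothing erases $B$ after the crossover. We have not derived the efficiency, and it has been argued that Higgs winding may strongly suppress it [21]. Eq. (31) itself does not depend on this question.

## 6 Summary and Conclusions

The erasure of an asymmetry stored in right-handed electrons does not remain exponential. Thermal hypermagnetic noise leaves a remainder $\frac{15}{4}\epsilon(T/T_R)^{7/2}$, and we have shown that this is a lower bound on the $e_R$ chemical potential, relative to its initial value, for any strength of the operators considered. The remainder is too small to be the observed asymmetry. The practical conclusion of CKO for an unmagnetized universe with $B-L=0$ therefore stands, although the formula on which it rested does not.

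For $(B-L)$-violating operators of a given dimension, we have replaced decoupling estimates and numerical integration by the two-sided bound (24) and the flavor-independent limit (26). The surviving fraction behaves as $e^{-M_0/M}$, with $M_0$ known in closed form for the standard examples. These bounds assume that the operators conserve $e_R$ number and that their flavor structure does not change with time.

Lastly, a weak non-helical hypermagnetic field carries a fraction $\rho_B/(\rho_*+\rho_B)$ of the primordial charge through the whole symmetric phase, regardless of these operators. Whether this removes the cosmological constraints on them depends on the conversion of helicity at the electroweak crossover, which remains to be settled.
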